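# A short proof of the Kittle–Kogler entropy theorems on Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kittle and Kogler proved two main theorems about smoothed entropy on an arbitrary Lie group: a lower bound for stopped random walks, and an inequality converting entropy between two scales into variance. We deduce both from one elementary inequality, by choosing two test functions. The proofs are self-contained and give more. The first theorem needs no large deviation principle, and the error term $a^3r$ disappears from the second.

## 1. Results

### Notation

We work in the setting of [KK1]. Let $G$ be a real Lie group of dimension $\ell$, with a fixed inner product on its Lie algebra $\mathfrak g$. The induced left-invariant metric $d$ satisfies $d(1,e^x)\le |x|$. Integrals on $G$ are taken with respect to left Haar measure.

A random variable $W$ with density $p$ has entropy $H(W)=-\mathbb E\log p(W)$. For discrete $W$ the reference measure is counting measure. If $s$ has density $f$ on $G$ and is independent of $g$, then $gs$ has density $F(y)=\mathbb E f(g^{-1}y)$. Put
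$$H(g;s)=\mathbb E\log\frac{f(s)}{F(gs)} .$$
This always exists in $[0,\infty]$ (see Section 2). It equals the quantity $H(gs)-H(s)$ of [KK1] whenever that difference is defined.

For $a\ge1$ and $r>0$, let $\beta_{a,r}$ be a centred Gaussian vector in $\mathfrak g$ with covariance $r^2I$, conditioned to have norm at most $ar$. Set
$$s_{a,r}=e^{\beta_{a,r}},\qquad H_a(g;r)=H(g;s_{a,r}),\qquad H_a(g;r|2r)=H_a(g;r)-H_a(g;2r).$$
The variables $\beta_{a,r}$ are taken independent of one another and of all other given random variables.

The variance of $g$ at scale $r$ is
$$\operatorname{tr}(g;r)=r^{-2}\sup\ \mathbb E\big|X-\mathbb E[X\mid\mathscr A]\big|^2,\qquad X=\log(h^{-1}g).$$
The supremum is over all $\sigma$-algebras $\mathscr A$ and all $\mathscr A$-measurable $G$-valued $h$ for which $|X|\le r$.

Let $\mu$ be a finitely supported probability measure on $G$, and let $q_j=\gamma_1\cdots\gamma_j$, where the $\gamma_i$ are independent with law $\mu$. Write
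$$h_\mu=\inf_{j\ge1}\frac{H(q_j)}j,\qquad \Sigma_j=(\operatorname{supp}\mu\cup\{1\})^j,\qquad K=|\Sigma_1|.$$
Thus $\Sigma_j$ is the set of products of at most $j$ steps, and $|\Sigma_j|\le K^j$. Let $M_j$ be the least distance between distinct points of $\Sigma_j$.

### Previously known results

The two main theorems of [KK1], which generalise Kittle's results for $\mathrm{PSL}_2(\mathbb R)$ in [Ki], are as follows.

**[KK1, Theorem 1.2].** Let $\eta_n$ be stopping times with $L_n=\mathbb E\eta_n\to\infty$. Suppose that for each $\delta>0$ the probability $\mathbb P[|\eta_n-L_n|\ge\delta L_n]$ decays exponentially in $L_n$. If $\varepsilon>0$ and $ar_n\le c_GM_{\lceil(1+\varepsilon)L_n\rceil}$, for a suitable constant $c_G>0$, then
$$H_a(q_{\eta_n};r_n)\ge h_\mu L_n-o_{\mu,\eta,\varepsilon}(L_n).\tag{1}$$

**[KK1, Theorem 1.4].** If $ar$ is sufficiently small in terms of $G$, then every $G$-valued random variable $g$ satisfies
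$$\operatorname{tr}(g;2ar)\gg_G a^{-2}\Big(H_a(g;r|2r)-O_G\big(e^{-a^2/4}+a^3r\big)\Big).\tag{2}$$

I know of no other proof of either theorem in this generality. There are related results in other settings.

- Kittle and Kogler have since simplified their method on the real line [KK2, KK3]. In particular, [KK3, Lemma 3.11] is a simple analogue of (2), but for real random variables and an entropy defined by grids.
- For untruncated Gaussian noise on $\mathbb R^\ell$, entropy and conditional variance are linked by the identity of Guo, Shamai and Verdú [GSV].
- Forghani [Fo] determined how the unsmoothed asymptotic entropy changes under a stopping time.

### What is new

We prove both theorems in stronger forms.

**Theorem A.** *Let $\eta$ be any random non-negative integer. If $0\le k\le m$ are integers and $ar\le M_m/2$, then*
$$H_a(q_\eta;r)\ge H(q_m)-\log2-\big(m-k+k\,\mathbb P[\eta\notin[k,m]]\big)\log K.\tag{3}$$
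*Consequently (1) holds, with $c_G=1/2$, for any random times $\eta_n$ and numbers $L_n\to\infty$ such that $\eta_n/L_n\to1$ in probability.*

Let $\theta_a=\mathbb P[|N|\le a]$, where $N$ is a standard Gaussian vector in $\mathfrak g$.

**Theorem B.** *There are $\rho,C>0$, depending only on $G$ and the inner product, such that for $a\ge1$, $2ar\le\rho$ and every $G$-valued random variable $g$,*
$$H_a(g;r)\le H_a(g;2r)+Ca^2\operatorname{tr}(g;2ar)+\log(1/\theta_a).\tag{4}$$

Since $\mathbb Ee^{|N|^2/4}=2^{\ell/2}$, Markov's inequality gives
$$\log(1/\theta_a)\le(1-\theta_a)/\theta_a\le\theta_1^{-1}2^{\ell/2}e^{-a^2/4}.$$
So (4) implies (2), without the term $a^3r$.

The simplification comes from reading both (3) and (4) as lower bounds for a smoothed entropy $H(g;s)$. To prove such a bound, it suffices to observe $gs$ and make a good guess at some other random variable $W$.

## 2. One inequality

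The following lemma is the variational bound of Barber and Agakov [BA] combined with data processing. We prove it directly. Think of $Q(y,\cdot)$ as a guess at the density of $W$ after observing $gs=y$.

**Lemma.** *Let $s$ be absolutely continuous and independent of the pair $(g,W)$. Let $W$ have a bounded density $p$ with respect to a $\sigma$-finite measure $\nu$. Let $Q\ge0$ be measurable, with $\int Q(y,w)\,d\nu(w)\le1$ for every $y\in G$, and suppose that $\log Q(gs,W)$ is bounded. Then*
$$H(g;s)\ge H(W)+\mathbb E\log Q(gs,W).$$

*Proof.* Let $f$ and $F$ be the densities of $s$ and $gs$, and put
$$R=\frac{F(gs)\,Q(gs,W)}{f(s)\,p(W)}.$$
All four factors are almost surely positive and finite. Integrate first over $s$, which cancels $f$, and substitute $y=gs$ using left invariance. Then integrate over $W$, which cancels $p$. This gives
$$\mathbb ER\le\mathbb E\int\frac{F(y)\,Q(y,W)}{p(W)}\,dy\le\iint F(y)\,Q(y,w)\,d\nu(w)\,dy\le1 .$$
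The inequality $\log R\le R-1$ says that
$$\log\frac{f(s)}{F(gs)}\ge-\log p(W)+\log Q(gs,W)+1-R .$$
The right side has integrable negative part, so we may take expectations. ∎

With $W$ constant and $Q=1$, this proof also shows that $H(g;s)$ exists and is non-negative.

## 3. Proof of Theorem A

We guess $q_m$ from a short list, as in the list form of Fano's inequality.

Put $Y=q_\eta s_{a,r}$. Let $\pi(y)$ be the point of $\Sigma_m$ nearest to $y$, with ties broken by a fixed ordering. Almost surely $d(q_\eta,Y)\le|\beta_{a,r}|<M_m/2$. Hence, on the event $k\le\eta\le m$, we have $\pi(Y)=q_\eta$ and
$$q_m=q_\eta\gamma_{\eta+1}\cdots\gamma_m\in\pi(Y)\Sigma_{m-k}.$$
Take $W=q_m$, let $\nu$ be counting measure on $\Sigma_m$, and set
$$Q(y,w)=\frac{\mathbf 1\{w\in\pi(y)\Sigma_{m-k}\}}{2K^{m-k}}+\frac1{2K^m}.$$
Since $|\Sigma_j|\le K^j$, the sum over $w\in\Sigma_m$ is at most $1$. We have $Q(Y,W)\ge\frac12K^{-(m-k)}$ when $k\le\eta\le m$, and $Q(Y,W)\ge\frac12K^{-m}$ always. The Lemma, with $g=q_\eta$ and $s=s_{a,r}$, now gives (3).

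To deduce (1), fix $0<\delta\le\min(\varepsilon,1)$ and take $k=\lfloor(1-\delta)L_n\rfloor$ and $m=\lceil(1+\delta)L_n\rceil$. As $M_j$ is non-increasing, (3) applies. Since $H(q_m)\ge h_\mu L_n$, it yields
$$h_\mu-\frac{H_a(q_{\eta_n};r_n)}{L_n}\le\Big(2\delta+\mathbb P\big[|\eta_n-L_n|>\delta L_n\big]\Big)\log K+\frac{\log(2K^2)}{L_n}.$$
The right side does not involve $a$ or $r_n$, and it tends to $2\delta\log K$. Since $\delta$ can be arbitrarily small, (1) follows. ∎

## 4. Proof of Theorem B

We observe the coarse smoothing $Y$ and make a Gaussian guess at the fine smoothing $W$. Write
$$\beta_1=\beta_{a,r},\qquad\beta_2=\beta_{a,2r},\qquad W=ge^{\beta_1},\qquad Y=ge^{\beta_2}.$$

Fix an open ball $U\subset\mathfrak g$ about $0$ on which $\exp$ is a diffeomorphism onto its image. In this chart Haar measure is $J(z)\,dz$, with $J$ smooth and positive. Fix a closed ball $B\subset U$ about $0$, of radius $\rho\le1$, such that $e^be^{-u}e^x\in\exp U$ for all $b,u,x\in B$. Assume $2ar\le\rho$, so that $\beta_1,\beta_2\in B$ and $r\le1$.

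**The guess.** Transfer the Gaussian density to $G$ by setting
$$\varphi(e^z)=\frac{e^{-|z|^2/2r^2}}{(2\pi r^2)^{\ell/2}J(z)}\quad(z\in U),\qquad\varphi=0\text{ outside }\exp U.$$
Then $\int\varphi\le1$. On its support, the density of $e^{\beta_1}$ equals $\varphi/\theta_a$. Hence $W$ has a bounded density, and
$$-\mathbb E\log\varphi(e^{\beta_1})=H(e^{\beta_1})+\log(1/\theta_a),\tag{5}$$
with both sides finite. Choose a measurable map $b:G\to B$ with $b(Y)=\mathbb E[\beta_2\mid Y]$, and put
$$Q(y,w)=\varphi\big(e^{b(y)}y^{-1}w\big).$$
By left invariance, $\int Q(y,w)\,dw\le1$. Since $Y^{-1}W=e^{-\beta_2}e^{\beta_1}$, we have
$$-\log Q(Y,W)=\Psi(b(Y),\beta_2,\beta_1),\qquad\text{where }\ \Psi(b,u,x)=-\log\varphi(e^be^{-u}e^x).$$

**Taylor expansion.** With $z=\log(e^be^{-u}e^x)$,
$$\Psi=\frac{|z|^2}{2r^2}+\log J(z)+\frac\ell2\log(2\pi r^2).$$
As functions of $(b,u,x)$, both $|z|^2$ and $\log J(z)$ are smooth near the compact set $B^3$ and do not depend on $r$. So $\Psi$ is bounded on $B^3$, and its second derivatives there are $O_G(r^{-2})$. Expand in $u$ about $u=b$, where $e^be^{-u}=1$. For all $b,u,x\in B$ we obtain
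$$\Psi(b,u,x)\le-\log\varphi(e^x)+\big\langle(\nabla_u\Psi)(b,b,x),\,u-b\big\rangle+C_0r^{-2}|u-b|^2,\tag{6}$$
where $C_0$ depends only on $G$ and the inner product.

**Averaging.** Substitute $(b,u,x)=(b(Y),\beta_2,\beta_1)$ in (6) and take expectations.

- The mean of the first term is given by (5).
- The linear term has mean zero. Indeed, the gradient is a bounded function of $(Y,\beta_1)$, and $\mathbb E[\beta_2\mid Y,\beta_1]=b(Y)$ because $\beta_1$ is independent of $(Y,\beta_2)$.
- For the last term, note that $\log(Y^{-1}g)=-\beta_2$ has norm at most $2ar$. Taking $h=Y$ and $\mathscr A=\sigma(Y)$ in the definition of $\operatorname{tr}$ gives $\mathbb E|\beta_2-b(Y)|^2\le(2ar)^2\operatorname{tr}(g;2ar)$.

The Lemma, with $s=e^{\beta_2}$ and $\nu$ equal to Haar measure, therefore gives
$$H_a(g;2r)\ge H(W)-H(e^{\beta_1})-\log(1/\theta_a)-4C_0a^2\operatorname{tr}(g;2ar).$$
Since $H(W)-H(e^{\beta_1})=H_a(g;r)$, this is (4) with $C=4C_0$. ∎

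## 5. Comparison with the earlier proofs

Two choices above come from [KK1]: the time window $[(1-\delta)L_n,(1+\delta)L_n]$, and the comparison of the two smoothings by conditioning on $gs_{a,2r}$. None of the lemmas of that paper is used.

For (1), the proof in [KK1] truncates the stopping time and splits two laws into sub-probability measures. It applies three entropy lemmas to these (Lemmas 2.1–2.3), and it estimates the conditional entropy of an auxiliary tuple of increments. Here the two-term function $Q$ of Section 3 replaces all these steps.

For (2), the proof in [KK1] combines the following ingredients in its Proposition 4.3 and Section 4.3:

- regular conditional distributions and conditional differential entropy (Sections 2.3–2.4);
- a maximum entropy inequality on $G$, with a change of reference measure (Lemma 2.7 and Proposition 4.1);
- approximate additivity of variance under group multiplication (Lemmas 4.4–4.5);
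- estimates for the entropy and variance of a truncated Gaussian (Lemma 4.6).

Here the Lemma and the single expansion (6) replace them. The entropy of the truncated Gaussian is never computed, because (5) produces exactly the term that occurs in $H_a(g;r)$. Non-commutativity and the Haar Jacobian need no separate estimates, because (6) is an equality at $u=b$ and its linear term averages to zero. They affect only the constant $C_0$, which is why the error $a^3r$ disappears.
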